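\documentclass[prx,twocolumn,english,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Approaching the Atom-Counting Limit of Accelerated Radon Progeny Plateout for Superconducting Qubit Studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long-lived daughters of $^{222}$Rn that plate out on a superconducting qubit chip emit 5.3~MeV $\alpha$ particles for decades. After ambient exposure these decays are too rare to study on a small chip, and a recent apparatus accelerated the plateout by a factor of $7\times10^4$. We determine how far the acceleration can be taken with the same radon inventory (26~kBq) and exposure time (7~days). Conservation of atoms limits it to $4.5\times10^7$ on one face of a $5\times5$~mm$^2$ chip. We show that 97\% of this limit is reached by freezing the radon onto the chip and burying it under a few micrometers of ice, which is later melted and dried. The resulting acceleration is at least $4.3\times10^7$. A dry, room-temperature alternative, in which the radon decays between two closely spaced chips, gives at least $1.6\times10^7$. Neither method applies an electric field. We also derive a limit on the electrostatic collection of $^{218}$Po that is independent of electrode shape. These results are analytic bounds that follow from stated physical inputs. Neither facility has been built.
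\end{abstract}
\maketitle

\section{Introduction}

Ionizing radiation breaks Cooper pairs in superconducting circuits and shortens qubit lifetimes~\cite{Vepsalainen}. A single impact can disturb many qubits at once~\cite{Wilen,McEwen22}, which error-correcting codes tolerate poorly. Gap engineering suppresses these bursts~\cite{McEwen24}, but MeV-scale deposits remain a concern~\cite{Pinckney}. One source of such deposits is $^{210}$Po, fed by the $^{210}$Pb that airborne radon leaves on a chip and its package~\cite{Poudel,Ahmed}. It cannot be removed by shielding or by operating underground.

Studying this background \textit{in situ} requires a deliberately contaminated device. Poudel \textit{et al.}~\cite{Poudel} exposed biased copper foils to radon in a 3.5~liter vessel and obtained $7\times10^4$ times the ambient plateout rate. The strongest radon-derived deposit on an open sample that we know of is that of Adhikari \textit{et al.}~\cite{Adhikari}, who drifted ions onto a nylon film with 3.5~kV. Their reported activity corresponds to a factor of about $8\times10^6$ (\S\ref{sec:compare}). In both cases half or more of the daughters miss the measured surface, and the sample must serve as an electrode.

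In this work, we show that nearly every daughter can be kept on a chip-sized sample, without a field, by placing the radon at the sample before it decays. Several ingredients are borrowed. Condensing radon on a small cold surface is the basis of Picolo's activity standard~\cite{Picolo}. Noble gases have been buried under vapor-deposited ice in surface science~\cite{May}, where volatile buffer layers are also used to land metal on a substrate~\cite{Huang}. Sealed radon capillaries have long been known to retain $^{210}$Pb~\cite{Seeds}. Our contribution is to turn these ideas into plateout facilities and to bound their losses, including those from nuclear recoil.

In \S\ref{sec:limits}, we establish the limits on any plateout apparatus and on electrostatic collection. We describe the two facilities and their physical inputs in \S\ref{sec:facilities}, and bound their efficiencies in \S\ref{sec:bounds}. We project the resulting effects in a qubit chip in \S\ref{sec:projections} and conclude in \S\ref{sec:conclusions}. The derivations are given in the appendices.

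\section{Limits on $^{222}$Rn Daughter Plateout}
\label{sec:limits}

A $^{222}$Rn atom (decay constant $\lambda=2.098\times10^{-6}$~s$^{-1}$) becomes $^{210}$Pb through three $\alpha$ decays and two $\beta$ decays. The $\alpha$ decays give the daughter recoil energies of 101, 112, and 146~keV, each enough to eject it from a surface.

Following Ref.~\cite{Poudel}, we characterize a deposit by its $^{210}$Po surface activity after three years, $\mathcal{A}_{3y}$. This is proportional to the mean number $\sigma$ of $^{210}$Pb atoms per unit area (Appendix~\ref{app:inventory}). We also adopt their ambient baseline of 111.6 atoms/cm$^2$/day, or $\sigma_\mathrm{amb}=781$~cm$^{-2}$ for an exposure of $T=7$~days. The acceleration factor is $\F=\sigma/\sigma_\mathrm{amb}$.

Their vessel initially held 7.3~MBq/m$^3$, an inventory of $A_0=25.55$~kBq. The number of radon decays during the exposure is
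\begin{equation}
N=\frac{A_0}{\lambda}\left(1-e^{-\lambda T}\right)=8.75\times10^9 .
\end{equation}
Each yields one $^{210}$Pb atom. If a fraction $\eta\le1$ of these atoms ends on a sample of area $S$, then
\begin{equation}
\F=\frac{\eta N}{S\,\sigma_\mathrm{amb}}=1.12\times10^7\,\frac{\eta}{S/\mathrm{cm}^2}.
\label{eq:ceiling}
\end{equation}
No seven-day exposure with this inventory can exceed $\F=4.48\times10^7$ on one face of the $5\times5$~mm$^2$ benchmark chip of Ref.~\cite{Poudel}. Their best foil ($S=16$~cm$^2$, $\mathcal{A}_{3y}=50$~mBq/cm$^2$) has $\eta=0.10$.\footnote{Their prediction of 10.6~mBq/cm$^2$ for unbiased foils corresponds to a constant radon concentration. With radon decay the wall average is 6.0~mBq/cm$^2$, against 13~mBq/cm$^2$ measured. If this means that the inventory was larger than quoted, both Eq.~\ref{eq:ceiling} and our lower bounds on $\F$ rise in proportion.}

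One might hope to approach the limit by biasing a smaller sample in the same vessel. However, each radon decay also creates $Y\approx1.6\times10^5$ ion pairs. These screen the field, and they neutralize $^{218}$Po$^+$ at a rate known to grow as the square root of the radon concentration $\rho_A$~\cite{Chu}. In Appendix~\ref{app:ions} we show, for a uniformly ionized gas, that no arrangement of electrodes raises the $^{218}$Po$^+$ density above its zero-field value. The ion flux onto a sample with mean surface field $\bar E$ is therefore at most a constant times $\bar E\sqrt{\rho_A}$. For the vessel above, this flux contributes
\begin{equation}
\F_\mathrm{ion}\le 52\,\frac{\bar E}{1~\mathrm{V/m}} .
\label{eq:ionbound}
\end{equation}

As a rough guide, an isolated disk of radius $r_0$ at voltage $V$ has $\bar E=4V/\pi r_0$. At 63~V, Eq.~\ref{eq:ionbound} then gives $1.8\times10^5$ for the foil, consistent with the measurement, and $1.5\times10^6$ for the chip. Reaching $4.3\times10^7$ through this channel would take at least 0.8~MV/m on the device. The bound covers only $^{218}$Po$^+$, and it is weaker for a small, low-pressure chamber such as that of Ref.~\cite{Adhikari}. Our lower bounds do not rely on it.

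\section{Field-Free Plateout Facilities}
\label{sec:facilities}

Both facilities begin with radon that has been separated from air. Standards laboratories transfer radon completely, without carrier gas, by cooling an evacuated vessel~\cite{PTB}. As in Ref.~\cite{Poudel}, $A_0$ denotes the activity delivered to the apparatus. We allow $t_0=30$~min for loading and count it as part of the seven days.

One input is common to both facilities.
\begin{itemize}
\item[(R)] In water or nitrogen, an $\alpha$ recoil travels at most 34~$\mu$g/cm$^2$ and a $\beta$ recoil at most 1~$\mu$g/cm$^2$.
\end{itemize}
The first figure is three times the range of a 103~keV Pb ion in Si or Al (11~$\mu$g/cm$^2$~\cite{Poudel}), which leaves room for the higher energy and for straggling. The $\beta$ recoils carry only tens of eV. We assume nothing about recoil directions or implantation probabilities.

\subsection{Frozen Source}

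The radon is released into an evacuated, room-temperature chamber of volume $V_c=100$~cm$^3$. Its only exit is a thin square window of side $\ell=4.5$~mm. The chip is held at 20~K, centered on the window at a distance $g=0.1$~mm, so that the radon effuses onto it and freezes.

The window is then backed off by a few millimeters. Water vapor is admitted through it until the entire face is under at least 200~$\mu$g/cm$^2$ of ice, about 2~$\mu$m. The sides of the chip cannot be seen from the window and stay bare. At the end of the exposure the chip is warmed, face up, in water-saturated air. The ice melts, the remaining radon escapes, and the film is then dried.

The analysis uses three further inputs.
\begin{itemize}
\item[(F1)] The flow is free-molecular. Atoms cross the window uniformly, and both effusion and re-emission from surfaces follow the cosine law.
\item[(F2)] Radon sticks to the cold chip with probability at least $s$ per collision and then stays in place. It does not stick to warm surfaces.
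\item[(F3)] Lead stays on the face when the film melts and dries.
\end{itemize}
Input (F1) is standard, since the radon pressure is below $10^{-6}$~Pa. For (F2), adsorption enthalpies of radon on ice and metals are about 20~kJ/mol or more~\cite{Eichler}, over 100 times the thermal energy at 20~K. The lighter noble gases are known to remain under ice deposited on top of them~\cite{May}. We assume $s=0.9$, typical of heavy gases on cryogenic surfaces, and also give the result for $s=0.5$. Input (F3) is the premise of quantitative source preparation by drop drying~\cite{Sibbens}.

\subsection{Thin Gap}

For devices that must stay dry, two chips are clamped face to face across a metal gasket at room temperature. They enclose a gap of area $L_1\times L_2=5\times5$~mm$^2$ and height $h=40~\mu$m, with a volume of 1.0~$\mu$L. The chips are electrically connected. Each has an unpatterned metal border extending 0.7~mm inward from the gasket.

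The radon is frozen in a capillary, released, and swept into the evacuated gap by nitrogen at 10~bar. We allow 0.1~$\mu$L between the gap and the closed valve. Handling radon in such volumes has precedent, since medical radon seeds held megabecquerels in less than a microliter~\cite{Seeds}. At this pressure, (R) limits $\alpha$ recoils to $R=30~\mu$m and $\beta$ recoils to $r=1~\mu$m.

The inputs are as follows.
\begin{itemize}
\item[(G1)] Radon is uniformly distributed in the gas.
\item[(G2)] An airborne daughter diffuses with coefficient $D$, drifts with velocity $D\bm b$, and sticks on first contact with a surface. Both $D$ and $\bm b$ may vary with position, time, and charge state, provided $D$, $1/D$, and $|\bm b|$ are bounded.
\item[(G3)] At distances between $w$ and $d$ from the gasket, $|\bm b|\le 3/(4h)$.
\end{itemize}
We take $w=80~\mu$m and $d=600~\mu$m. For a singly charged ion, (G3) requires a field below 470~V/m in this band, and we estimate about 330~V/m at worst (Appendix~\ref{app:gap}). The fields next to the gasket and over the patterned circuit may be arbitrary.

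\section{Bounds on Radon Daughter Collection}
\label{sec:bounds}

We discard every chain that starts during loading or has not reached $^{210}$Pb by the time $T$. This leaves a fraction $\chi\ge0.991$ of the $N$ decays (Appendix~\ref{app:inventory}).

\subsection{Frozen Source}

By (R), a chain that starts under the ice moves at most $3\times34+2\times1=104~\mu$g/cm$^2$ in total. It cannot cross the cap, and so it ends in the ice or in the chip. This holds for any charge state and any surface field. By (F3), the lead in the ice remains on the face after drying.

The only other loss is radon that misses the chip or lands at its very edge. Let $a$ be the margin by which the chip extends beyond the window, reduced by 5~$\mu$m to exclude recoils through the edge of the cap. In Appendix~\ref{app:effusion} we show that
\begin{align}
\eta&\ge\chi\,(1-\delta),\nonumber\\
\delta&=\frac{2}{s\ell}\left[\sqrt{a^2+g^2}-a+2g\,\frac{1-s}{s}\right].
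\label{eq:frozen}
\end{align}
With $a=0.245$~mm and $s=0.9$, we have $\delta=0.0207$ and $\eta\ge0.97$. Together with Eq.~\ref{eq:ceiling}, this is our main result:
\begin{equation}
4.3\times10^7\le\F\le4.5\times10^7 .
\label{eq:main}
\end{equation}
It corresponds to $\mathcal{A}_{3y}\approx31$~Bq/cm$^2$. The upper limit holds for every method, so no apparatus can improve on this one by more than about 3\% at the same inventory, time, and area. The result depends only mildly on sticking: $s=0.5$ still gives $\eta\ge0.79$ and $\F\ge3.5\times10^7$.

Equation~\ref{eq:main} bounds the average over the face, and drying may redistribute the lead within it. The depth profile also differs from the ambient one, because all three recoils start at or near the surface.

\subsection{Thin Gap}

In the gap, a daughter ejected from one chip lands on one of the two chips unless it first reaches the gasket. In Appendix~\ref{app:gap} we show that the fraction of chains born in the gap that fail to end on a chip is at most
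\begin{align}
\delta'&=2(w+m)\left(\frac1{L_1}+\frac1{L_2}\right)+12\,e^{-(d-w-m)/h},\nonumber\\
m&=\left(1+\tfrac32\ln2\right)h+3R+4r .
\label{eq:gap}
\end{align}
Our dimensions give $m=175.6~\mu$m and $\delta'=0.2067$. The gap contains $1/1.1$ of the radon, so $\eta\ge\chi(1-\delta')/1.1\ge0.714$. Averaged over the two faces ($S=0.5$~cm$^2$),
\begin{equation}
\F\ge1.6\times10^7 .
\end{equation}
This bound is conservative, since it allows every recoil to travel its full range toward the gasket.

\subsection{Comparison with Earlier Facilities}
\label{sec:compare}

\begin{table}[t]
\small
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Method} & $S$ [cm$^2$] & $\eta$ & $\F$\\
\hline\hline
Biased foil~\cite{Poudel} & 16 & 0.10 & $7\times10^4$\\
Drift tube~\cite{Adhikari} & 0.785 & 0.31 & $7.7\times10^6$\\
\hline
Frozen source & 16 & $\ge0.98$ & $\ge6.9\times10^5$\\
Frozen source & 0.785 & $\ge0.97$ & $\ge1.39\times10^7$\\
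Frozen source & 0.25 & $\ge0.97$ & $\ge4.3\times10^7$\\
Thin gap & 0.50 & $\ge0.71$ & $\ge1.6\times10^7$\\
\hline
\end{tabular}
\caption{Collection efficiency and acceleration factor. The upper rows are inferred from published measurements. The lower rows are our bounds for square samples, with $A_0=25.55$~kBq and $T=7$~days. The frozen-source rows share the same $a$, $g$, and $s$, with the window and chamber scaled to the sample.}
\label{tab:compare}
\end{table}

Table~\ref{tab:compare} compares these bounds with earlier work. Equation~\ref{eq:main} exceeds the result of Ref.~\cite{Poudel} by a factor of about 600. A factor of 9.7 comes from efficiency, and a factor of 64 from delivering the atoms to the area of a chip.

Adhikari \textit{et al.} report a saturated $\alpha$ rate of about 10~Hz from a 1-cm-diameter area after 15~days with a 25~kBq source. Read as an activity, this gives the entry in Table~\ref{tab:compare}.\footnote{They also quote an initial $^{214}$Po rate of 13~Hz, which would imply a much smaller deposit. We use the larger figure.} They also estimate that about half of the daughters formed in their tube are collected. Applying that fraction to the whole source would give $\F=1.2\times10^7$. On the same area, our bound exceeds both values, although our decaying inventory averages only 58\% of their source activity. Sources made chemically from separated $^{210}$Pb are not subject to Eq.~\ref{eq:ceiling} and are outside this comparison.

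\section{Projected Effects in Qubit Devices}
\label{sec:projections}

\subsection{Alpha Impact Rate}

The frozen source leaves 8.4~Bq of $^{210}$Pb on the benchmark chip, and about half of the subsequent $^{210}$Po $\alpha$'s enter the substrate. Table~\ref{tab:rates} shows the grow-in. Within three days, the surface activity passes the 50~mBq/cm$^2$ that the foil of Ref.~\cite{Poudel} reaches after three years. After about nine days, the impact rate matches the 0.077~s$^{-1}$ used in a recent qubit study with an external $^{241}$Am source~\cite{Pinckney}. The slow grow-in of $^{210}$Po therefore need not delay an experiment.

\begin{table}[t]
\small
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Delay} & $G(t)$ & \textbf{Activity} [Bq/cm$^2$] & \textbf{Rate} [s$^{-1}$]\\
\hline\hline
3 days & 0.0027 & 0.09 & 0.011\\
9 days & 0.019 & 0.64 & 0.080\\
30 days & 0.108 & 3.6 & 0.45\\
3 years & 0.92 & 31 & 3.9\\
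\hline
\end{tabular}
\caption{$^{210}$Po surface activity and $\alpha$ impact rate after a frozen-source exposure with $\eta=0.97$, from Eq.~\ref{eq:bateman}. Grow-in during the exposure is neglected, so the early entries are underestimates.}
\label{tab:rates}
\end{table}

\subsection{Lattice Damage}

The exposure produces up to $10^{11}$ heavy recoils per cm$^2$. Taking roughly $2\times10^3$ vacancies per recoil over 50~nm of silicon~\cite{Poudel}, we estimate of order $10^{-3}$ displacements per atom in that layer. Any method that forms this much $^{210}$Pb in place will cause comparable damage. Exposing the circuit side would allow a test of whether radon recoils create two-level systems. For studies of error bursts alone, the back of the chip or the package lid should be exposed, or the inventory reduced.

\section{Conclusions}
\label{sec:conclusions}

For a given radon inventory, exposure time, and sample area, conservation of atoms limits the acceleration of plateout. We have shown that a frozen, ice-capped radon source comes within 3\% of this limit on a qubit-sized chip. With the inventory of Ref.~\cite{Poudel}, it raises the acceleration factor from $7\times10^4$ to at least $4.3\times10^7$. A thin gas gap gives at least $1.6\times10^7$ without cooling or wetting the device.

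We report no measurements or simulations, and the bounds are conditional on the inputs of \S\ref{sec:facilities}. The inputs most in need of a direct test are the retention of lead during drying (F3) and the field in the chip border (G3). Each affects only one of the two facilities. Counting $^{210}$Po $\alpha$'s from an exposed blank chip for a few weeks would test the predicted efficiency.

\appendix

\section{Timing Losses and Grow-In}
\label{app:inventory}

The fraction of the $N$ decays that occur during loading is
\begin{equation}
\frac{1-e^{-\lambda t_0}}{1-e^{-\lambda T}}<0.0053 .
\end{equation}
Let $\tau$ be the delay between a radon decay and the formation of $^{210}$Pb. It is a sum of exponential variables with means $\tau_i=4.47$, 39.0, and 28.7~min~\cite{Chernyak}, the $^{214}$Po lifetime being negligible. The number of unfinished chains at time $T$ is
\begin{align}
\int_0^T A_0e^{-\lambda(T-u)}&P(\tau>u)\,du\nonumber\\
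&\le\frac{A_0e^{-\lambda T}}{\lambda}\left(\langle e^{\lambda\tau}\rangle-1\right).
\end{align}
Since $\langle e^{\lambda\tau}\rangle=\prod_i(1-\lambda\tau_i)^{-1}=1.00915$, this is less than $0.0036N$. Hence $\chi\ge0.991$.

For an initially pure $^{210}$Pb deposit, the $^{210}$Po surface activity is $\lambda_\mathrm{Pb}\sigma G(t)$. The Bateman solution is
\begin{equation}
G(t)=\lambda_\mathrm{Bi}\lambda_\mathrm{Po}\sum_i\frac{e^{-\lambda_it}}{\prod_{j\ne i}(\lambda_j-\lambda_i)},
\label{eq:bateman}
\end{equation}
where $i$ and $j$ run over $^{210}$Pb, $^{210}$Bi, and $^{210}$Po. Their half-lives of 22.2~y, 5.01~d, and 138.4~d give $G(3~\mathrm{y})=0.92$.

\section{Ion Screening}
\label{app:ions}

We use Thomson's steady drift--recombination equations~\cite{Thomson}, which neglect diffusion, with a uniform ionization rate $q=Y\rho_A$. Let $p$ and $n$ be the densities of positive and negative gas ions, and $c$ the trace density of $^{218}$Po$^+$:
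\begin{align}
\mu_+\nabla\cdot(p\bm E)&=q-\kappa pn,\label{eq:p}\\
-\mu_-\nabla\cdot(n\bm E)&=q-\kappa pn,\\
\varepsilon_0\nabla\cdot\bm E&=e(p-n),\label{eq:poisson}\\
\mu\nabla\cdot(c\bm E)&=f\rho_A-(\kappa n+k)c .\label{eq:c}
\end{align}
Here $\kappa$ is the recombination coefficient, $f$ is the charged fraction, and $k\ge0$ collects all other losses. Typical values in air are $\kappa=1.6\times10^{-12}$~m$^3$/s, $\mu_+=1.4$~cm$^2$/(V\,s), $\mu_-\approx\mu=1.9$~cm$^2$/(V\,s), and $f\approx0.88$~\cite{Chu,Pagelkopf}. The argument needs only
\begin{equation}
\kappa\le e\mu_\pm/\varepsilon_0,\qquad\mu\ge\mu_+,
\label{eq:conditions}
\end{equation}
which these values satisfy.

We consider any continuously differentiable solution in a smooth vessel whose walls emit no ions. Each density then vanishes where its drift points from the wall into the gas. It follows that at a positive maximum, whether in the gas or on a wall, the derivative along the drift is non-negative.

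Let $M$ be the largest value taken by $p$ or $n$, and suppose that $p$ attains it. At that point $\bm E\cdot\nabla p\ge0$, so Eqs.~\ref{eq:p}, \ref{eq:poisson}, and \ref{eq:conditions} give
\begin{equation}
q-\kappa Mn\ge\frac{e\mu_+}{\varepsilon_0}M(M-n)\ge\kappa M(M-n).
\end{equation}
Thus $\kappa M^2\le q$. The same argument applies if $n$ attains $M$. Therefore $p,n\le\sqrt{q/\kappa}$ everywhere.

Next let $u=c/(p+\epsilon)$ with $\epsilon>0$. At a positive maximum of $u$, we have $\bm E\cdot\nabla c-u\,\bm E\cdot\nabla p\ge0$. We substitute Eqs.~\ref{eq:p} and~\ref{eq:c} and use $(\kappa n+k)c\ge\kappa nup$:
\begin{equation}
0\le\frac{f\rho_A}{\mu}-\frac{uq}{\mu_+}+u\kappa pn\left(\frac1{\mu_+}-\frac1\mu\right)-u\epsilon\nabla\cdot\bm E .
\end{equation}
Because $\kappa pn\le q$ and $\mu\ge\mu_+$, this implies
\begin{equation}
u\left(q-\mu\epsilon\max|\nabla\cdot\bm E|\right)\le f\rho_A .
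\end{equation}
Letting $\epsilon\to0$, we find
\begin{equation}
c\le\frac{f\rho_A}{q}\,p\le f\sqrt{\frac{\rho_A}{\kappa Y}} .
\end{equation}
The right side is the density at zero field with $k=0$.

The mean flux onto the sample is thus at most $\mu\bar Ef\sqrt{\rho_A/\kappa Y}$, where $\bar E$ includes the field of the space charge. With $Y=5.49~\mathrm{MeV}/35~\mathrm{eV}$ and $\rho_A=7.3$~MBq/m$^3$, this is 901~m$^{-2}$s$^{-1}$ per V/m. As the radon decays, the bound falls as $e^{-\lambda t/2}$, whose integral over seven days is $4.48\times10^5$~s. Dividing the product by $\sigma_\mathrm{amb}$ gives Eq.~\ref{eq:ionbound}.

\section{Effusion onto the Chip}
\label{app:effusion}

Under the cosine law, a flight between parallel planes a distance $g$ apart has a lateral displacement $(X,X')$ with probability density $g^2/[\pi(X^2+X'^2+g^2)^2]$. Integrating over $X'$ leaves the density $g^2/[2(X^2+g^2)^{3/2}]$. Writing $y_+=\max(y,0)$, we obtain
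\begin{equation}
\langle(X-a)_+\rangle=\tfrac12\left(\sqrt{a^2+g^2}-a\right),\quad\langle X_+\rangle=\tfrac12 g .
\label{eq:moments}
\end{equation}

Consider one passage through the window. We compare it with a walk between two infinite planes, in which the chip plane captures with probability $s$ and the window plane always re-emits. The real atom follows this walk until it sticks, returns through the window, or passes the edge of the chip. It therefore travels no farther than the walk does.

The walk has $1+2K$ flights, where the number of rebounds $K$ is independent of the flights and has mean $(1-s)/s$. Its greatest advance $Z$ toward a given edge satisfies
\begin{equation}
(Z-a)_+\le(X_1-a)_++\sum_{i=2}^{1+2K}(X_i)_+ .
\label{eq:advance}
\end{equation}
The starting distance $\xi$ from the corresponding side of the window is uniform on $(0,\ell)$. Loss at that edge requires $Z>\xi+a$, which has probability at most $\langle(Z-a)_+\rangle/\ell$. Summing over four edges with Eqs.~\ref{eq:moments} and~\ref{eq:advance}, the loss per passage is at most
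\begin{equation}
\frac2\ell\left[\sqrt{a^2+g^2}-a+2g\,\frac{1-s}{s}\right].
\end{equation}
An atom can return to the chamber only after a rebound, which has probability at most $1-s$. The mean number of passages is then at most $1/s$, which gives Eq.~\ref{eq:frozen}.

The chamber empties at a rate of at least $s\bar v\ell^2/4V_c=7.6$~s$^{-1}$, where $\bar v=167$~m/s is the mean speed of radon. A negligible fraction remains after the first minute of loading.

We have neglected two effects of the radiation itself, and both are small. If each $\alpha$ decay during loading cleared the radon from 100~nm$^2$, less than 0.1\% would be removed. If each $\alpha$ during the exposure sputtered $10^4$ water molecules, the cap would lose about 0.02\% of its mass.

\section{Transport in the Thin Gap}
\label{app:gap}

We count a chain as lost if it starts at, or ever reaches, a distance of $w$ or less from the gasket, and we stop following it at that moment. Every other chain ends on a chip by (G2). To bound the loss, we construct a function of position that is large near the gasket, does not increase on average during diffusion, and grows by a known factor in each recoil.

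Fix one side of the gasket. Let $x$ be the distance from it minus $w$, let $z$ be the height in the gap, and set $x_0=d-w-h>0$. Define
\begin{align}
W(x,z)&=\cosh\left(\frac{x-x_0}{h}\right)\psi(z),\\
\psi(z)&=\sqrt2\cos\left(\frac{\pi(z-h/2)}{2h}\right),
\end{align}
with $\psi=1$ inside the chips. Then $1\le\psi\le\sqrt2$ and $|\psi'|\le\pi\psi/2h$. In the gas,
\begin{equation}
\frac{\nabla^2W}{W}=\frac{1-\pi^2/4}{h^2},\qquad\frac{|\nabla W|}{W}\le\frac{\sqrt{1+\pi^2/4}}{h}.
\end{equation}
Write $\mathcal{L}=\nabla^2+\bm b\cdot\nabla$. Input (G3) applies for $0<x<x_0+h$, and there
\begin{equation}
\mathcal{L}W\le\left(-1.467+\tfrac34\times1.863\right)\frac{W}{h^2}<0 .
\end{equation}

We now flatten $W$ over the circuit, where $\bm b$ is unknown. Choose a smooth, concave, non-decreasing function $\Theta$ with $\Theta(y)=y$ for $y\le1.45$ and $\Theta(y)=3/2$ for $y\ge1.54$. Set $U=W$ for $x\le x_0$ and $U=\Theta(W)$ for $x\ge x_0$. The two definitions agree near $x_0$, where $W<1.45$. For $x_0\le x<x_0+h$,
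\begin{equation}
\mathcal{L}U=\Theta'(W)\,\mathcal{L}W+\Theta''(W)\,|\nabla W|^2\le0 .
\end{equation}
For $x\ge x_0+h$, we have $W\ge\cosh1>1.54$, so $U$ is constant and $\mathcal{L}U=0$ for any drift. Hence $\mathcal{L}U\le0$ wherever an unstopped atom can diffuse.

Let $H(x)=U(x,0)$. Concavity gives $y\Theta'(y)\le\Theta(y)$, and so
\begin{equation}
H\le U\le\sqrt2H,\quad|H'|\le\frac Hh,\quad|\nabla U|\le\frac{2U}{h}.
\end{equation}
An $\alpha$ recoil starting at $x$ therefore leaves $U\le\sqrt2\,e^{R/h}H(x)$, so it multiplies $U$ by at most $\sqrt2\,e^{R/h}$. A $\beta$ recoil multiplies $U$ by at most $e^{2r/h}$. The same bounds hold at intermediate points of a track. The product of these factors over the chain is
\begin{equation}
\Lambda=2^{3/2}e^{(3R+4r)/h}=e^{(m-h)/h}.
\end{equation}

Evaluate $U$ at the position of the atom and divide by the factors of all decays that have occurred so far. For a radon decay at $x$, this quantity starts at no more than $H(x)$. It does not increase in a recoil and is constant while the atom rests on a chip. By It\^o's formula, it has non-positive drift while the atom diffuses. It is thus a non-negative supermartingale. On reaching $x=0$, it is at least $\cosh(x_0/h)/\Lambda$.

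A non-negative supermartingale that starts at or below $y_0$ reaches the level $y$ with probability at most $y_0/y$~\cite{Karatzas}. The probability of loss at this side therefore obeys
\begin{equation}
P(x)\le\frac{\Lambda H(x)}{\cosh(x_0/h)}\le\Lambda\left(e^{-x/h}+3e^{-x_0/h}\right).
\end{equation}
The last step uses $\cosh(x_0/h)\ge e^{x_0/h}/2$, together with $H\le(e^{(x_0-x)/h}+1)/2$ for $x\le x_0$ and $H\le3/2$ for $x\ge x_0$. Since also $P\le1$,
\begin{equation}
P(x)\le\min\left(1,e^{-(x-m+h)/h}\right)+3e^{-(d-w-m)/h}.
\end{equation}
The first term integrates to $w+m$ over $x>-w$. Averaging over the uniform starting position (G1) and summing over the four sides gives Eq.~\ref{eq:gap}.

Finally, we estimate the field in the band. These estimates support (G3) and are not part of the derivation above.

\textit{Contact potentials.} A harmonic potential that vanishes on both chips, and is at most $V_0$ in magnitude on a cross section of the gap, has Fourier coefficients no larger than $4V_0/\pi$. At a distance $2h$ from that section, its field is at most $(4V_0/h)\sum_{j\ge1}je^{-2\pi j}=0.0075\,V_0/h$. The band is at least this far from both the gasket and the circuit. For $V_0=0.5$~V the field is 94~V/m, or roughly twice that in a corner.

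\textit{Space charge.} The mean path of an $\alpha$ in the gas is at most $(h/2)[3/2+\ln(\sqrt2L_1/h)]=134~\mu$m. At the peak stopping power of about 2.4~keV/$\mu$m, three $\alpha$'s and their recoils deposit up to 1.3~MeV per chain, or about $4\times10^4$ ion pairs. Positive charge is then produced at a rate per unit area of $J\approx6.6~\mu$A/m$^2$. Ignoring negative carriers and recombination, its density profile is parabolic, and the field at the chips is $Jh^2/(24D_+\varepsilon_0)$. With $D_+=3.5\times10^{-7}$~m$^2$/s, this is about 140~V/m. The two contributions total about 330~V/m, below the allowed 470~V/m.

\end{document}
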